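\documentclass[12pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsfonts,amssymb,amsmath,amsthm,mathrsfs,hyperref}
\allowdisplaybreaks

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\M}{\mathfrak{M}}
\newcommand{\W}{\mathscr{W}}
\newcommand{\GS}{\mathcal{S}^{[\M]}_{[\W]}}
\newcommand{\sinc}{\operatorname{sinc}}
\newcommand{\cL}{[\operatorname{L}]}
\newcommand{\cN}{[\operatorname{N}]}
\newcommand{\cM}{[\operatorname{M}]}
\newcommand{\cwM}{[\operatorname{wM}]}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Bases in Gelfand-Shilov spaces]{Bases in Gelfand-Shilov spaces and a Denjoy-Carleman dichotomy}
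\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the basis problem for the nuclear Gelfand-Shilov spaces $\mathcal{S}^{(\M)}_{(\W)}$ and $\mathcal{S}^{\{\M\}}_{\{\W\}}$. Fix an ultradifferentiable class given by a derivation closed weight sequence or by a Braun-Meise-Taylor weight function. We prove that these spaces have a Schauder basis for all weight function systems $\W$ satisfying the standard conditions for nuclearity if and only if the class is non-quasianalytic. For every quasianalytic class we construct a nuclear Gelfand-Shilov space that is not even complemented in a locally convex lattice. The obstruction disappears when $\W$ is moderate: every non-trivial space is then isomorphic to an explicit K\"othe space, also in the anisotropic case. In particular, all nuclear spaces $\mathcal{S}^{(M)}_{(A)}$ and $\mathcal{S}^{\{M\}}_{\{A\}}$ have a basis.
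\end{abstract}
\maketitle

\section{Introduction}
An isomorphism with a K\"othe sequence space is the most complete description that one can give of a nuclear function space. It provides a basis, it turns kernel theorems into statements about matrices, and it is the starting point of the isomorphic classification. Nuclearity alone does not guarantee such an isomorphism. Mityagin and Zobin \cite{M-Z} constructed nuclear Fr\'echet spaces without a basis, and Doma\'nski and Vogt \cite{D-V} proved that the space of real analytic functions has none; see also \cite{Vogt2010}.

For weighted spaces of smooth functions on $\R^d$ no such difficulty occurs. Vogt \cite[Theorem 3.1]{Vogt} obtained a sequence space representation under the sole assumption, called $(\operatorname{wM})$, that a unit translation of a weight is dominated by another weight of the system. This reduces the nuclearity of these spaces to a summability condition $(\operatorname{N})$ on the weights. Debrouwere, Neyt and Vindas \cite{DNV} extended the nuclearity theorem to the Gelfand-Shilov spaces $\GS$ of ultradifferentiable functions. These consist of all $\varphi\in C^\infty(\R^d)$ such that
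$$
\|\varphi\|_\lambda=\sup_{\alpha\in\N^d}\sup_{x\in\R^d}\frac{|\varphi^{(\alpha)}(x)|w^\lambda(x)}{M^\lambda_\alpha}<\infty
$$
for all $\lambda>0$ (Beurling case) or for some $\lambda>0$ (Roumieu case), where $\M=\{M^\lambda\}$ is a weight sequence system and $\W=\{w^\lambda\}$ is a weight function system. They proved nuclearity and kernel theorems when $\W$ satisfies $\cwM$ and $\cN$, and converse results when $\W$ satisfies a stronger moderateness condition $\cM$. They had to argue directly, because sequence space representations were known only in special cases.

The purpose of this article is to decide whether Vogt's representation theorem itself extends to these spaces. Its natural analogue reads
\begin{equation}\label{rep}
\GS\cong\lambda^1[A_{\W\otimes\W_\M}],
\end{equation}
where the right-hand side is the K\"othe space on $\Z^d\times\Z^d$ with weights $w^\lambda(n)e^{\omega_{M^\lambda}(k)}$. Representations have been obtained for several families of spaces. Hermite expansions cover Fourier invariant spaces \cite{L2006}, and eigenfunctions of Shubin operators cover the classical spaces $\mathcal{S}^\sigma_\tau$ with $\sigma/\tau$ rational \cite{CGPR}. The structure theory of Fr\'echet spaces has been applied to holomorphic functions on strips \cite{L2012,L2016,Deb}. The closest earlier work is that of Debrouwere and Neyt \cite{D-N}. They represent a Beurling-Bj\"orck space as a sequence space provided that it contains a pair of dual Gabor windows, which they verify for weights of at most quadratic growth. To our knowledge, no nuclear Gelfand-Shilov space without a basis was known.

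The answer turns out to depend on quasianalyticity. In Section \ref{sect-neg} we show that, under $\cwM$ and $\cN$, every quasianalytic class given by a weight sequence or a weight function produces a Gelfand-Shilov space without a basis; see Theorem \ref{neg}. As in \cite{M-Z}, the weights are designed so that three groups of norms are incompatible. Here the incompatibility comes from the fact that smallness propagates at different speeds in different steps of a quasianalytic class; the required estimates are collected in Section \ref{sect-qa}. In Section \ref{sect-pos} we prove \eqref{rep} for non-quasianalytic classes, and for every non-trivial space when $\W$ satisfies $\cM$; see Theorem \ref{pos}. The non-quasianalytic case is in the spirit of \cite{Vogt,BDN}. In the quasianalytic case we build a basis out of an arbitrary non-zero element of the space. We use the interpolating wavelets of Deslauriers-Dubuc and Donoho \cite{D-D,Donoho}, with filters that change from level to level as in Cohen and Dyn \cite{C-D}. Neither Gabor frames nor a criterion for non-triviality (for which see \cite{Neyt}) are needed.

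We close the introduction with our results for single weight sequences. The notation is explained in Section \ref{sect-prelim}.

\begin{theorem}\label{intro-1}
Let $M=(M_p)_{p\in\N}$ be a weight sequence satisfying $(M.1)$ and $(M.2)'$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\sum_{p\geq1}M_{p-1}/M_p<\infty$.
\item[$(ii)$] $\mathcal{S}^{[M]}_{[\W]}\cong\lambda^1[A_{\W\otimes\W_M}]$ for every $\W$ satisfying $\cwM$ and $\cN$.
\item[$(iii)$] $\mathcal{S}^{[M]}_{[\W]}$ has a Schauder basis for every $\W$ satisfying $\cwM$ and $\cN$.
\item[$(iv)$] $\mathcal{S}^{[M]}_{[\W]}$ is isomorphic to a complemented subspace of a locally convex vector lattice for every radially non-decreasing $\W$ satisfying $\cwM$ and $\cN$.
\end{itemize}
\end{theorem}

All spaces in Theorem \ref{intro-1} are nuclear. The failure of $(iv)$ rules out any description of the space as a retract of a solid sequence or function space, which is the kind of description that frames and the short-time Fourier transform provide. For $M_p=p!$ and $d=1$ we obtain weights $w_1\leq w_2\leq\cdots$, given by the formula \eqref{weights} with $\lambda=1/n$, for which the nuclear Fr\'echet space of entire functions $\varphi$ with
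$$
\sup_{|\operatorname{Im}z|\leq n}|\varphi(z)|\,w_n(\operatorname{Re}z)<\infty,\qquad n\geq1,
$$
has no basis. The spaces defined by two weight sequences behave in the opposite way.

\begin{theorem}\label{intro-2}
Let $M$ and $A$ be weight sequences on $\N$ satisfying $(M.1)$. If $\mathcal{S}^{[M]}_{[A]}$ is non-trivial and nuclear, then it is isomorphic to the K\"othe space on $\Z^d\times\Z^d$ with weights $\exp(\omega_A(n/\lambda)+\omega_M(k/\lambda))$.
\end{theorem}

\section{Weight systems and Gelfand-Shilov spaces}\label{sect-prelim}
We follow the terminology of \cite{DNV}. Round brackets refer to the Beurling case, braces to the Roumieu case, and square brackets to both. Two abbreviations allow us to treat the cases together.
\begin{itemize}
\item A statement holds for \emph{admissible} $\lambda$ if it holds for all $\lambda>0$ in the Beurling case, and for all sufficiently large $\lambda$ in the Roumieu case.
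\item A statement holds for \emph{suitable pairs} $(\lambda,\mu)$ if for every $\lambda$ there is $\mu$ (Beurling case), respectively for every $\mu$ there is $\lambda$ (Roumieu case), for which it holds.
\end{itemize}
In a suitable pair we may always assume that $\mu\leq\lambda$. Constants $C$ may depend on these parameters. We write $\widehat f(\xi)=\int f(x)e^{-ix\cdot\xi}dx$ and $\sinc x=(\sin x)/x$.

\subsection{Weight function systems}
A \emph{weight function system} is a family $\W=\{w^\lambda\,|\,\lambda>0\}$ of continuous functions $w^\lambda\geq1$ on $\R^d$ that is non-increasing in $\lambda$. Each of the following conditions is required to hold for suitable pairs:
\begin{itemize}
\item[$\cwM$] $w^\lambda(x+y)\leq Cw^\mu(x)$ for $x\in\R^d$ and $|y|\leq1$;
\item[$\cM$] $w^\lambda(x+y)\leq Cw^\mu(x)w^\mu(y)$ for $x,y\in\R^d$;
\item[$\cN$] $w^\lambda/w^\mu\in L^1$.
\end{itemize}
We denote by $\lambda^q[A_\W]$ the projective limit as $\lambda\to0$ (the inductive limit as $\lambda\to\infty$) of the $l^q$-spaces on $\Z^d$ with weights $w^\lambda(n)$. The tensor product of two systems is formed for each $\lambda$ separately.

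\subsection{Weight sequence systems}
A \emph{weight sequence} is a sequence $M=(M_\alpha)_{\alpha\in\N^d}$ of positive numbers with $M_\alpha^{1/|\alpha|}\to\infty$, normalized by $M_0=1$. Condition $(M.1)$ means that it is log-convex in each coordinate. Its associated function is $\omega_M(\xi)=\sup_\alpha\log(|\xi^\alpha|/M_\alpha)$. A \emph{weight sequence system} is a family $\M=\{M^\lambda\,|\,\lambda>0\}$ of weight sequences satisfying $(M.1)$ that is non-decreasing in $\lambda$. We use the conditions
\begin{itemize}
\item[$\cL$] for each $R>0$, $R^{|\alpha|}M^\mu_\alpha\leq CM^\lambda_\alpha$ for suitable pairs;
\item[{$[\M.2]'$}] $M^\mu_{\alpha+e_l}\leq C^{|\alpha|+1}M^\lambda_\alpha$, $1\leq l\leq d$, for suitable pairs.
\end{itemize}
Put $\Omega^\lambda=e^{\omega_{M^\lambda}}$ and $\W_\M=\{\Omega^\lambda\}$. The two conditions imply that for each $K\geq1$ and suitable pairs
\begin{equation}\label{absorb}
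(1+|\xi|)^K\Omega^\lambda(K\xi)\leq C\Omega^\mu(\xi).
\end{equation}
The system is \emph{isotropic} if $M^\lambda_\alpha$ depends only on $|\alpha|$. It is \emph{isotropically decomposable} if it is a tensor product of isotropic systems, up to a permutation of the coordinates. In that case log-convexity gives
\begin{equation}\label{algebra}
M^\lambda_\alpha M^\lambda_\beta\leq M^\lambda_{\alpha+\beta}.
\end{equation}
Hence, if $I\subseteq\{1,\dots,d\}$ and $\xi'$ is obtained from $\xi$ by replacing the coordinates in $I$ by zero,
\begin{equation}\label{split}
\Omega^\lambda(\xi)\leq\Omega^\lambda(\xi')\prod_{l\in I}\Omega^\lambda(\xi_le_l).
\end{equation}

For a log-convex weight sequence $M$ on $\N$ we set
$$
m_p=\frac{M_p}{M_{p-1}},\qquad \Lambda_M(n)=\sum_{p=1}^n\frac1{m_p}.
$$
The function $\Lambda_M$ is concave and vanishes at $0$, and $\omega_M(\xi)=\sum_p\log_+(|\xi|/m_p)$. Since $\sum_j2^{-j}\log_+(2^j/m)\leq3/m$ for $m>0$, we have
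\begin{equation}\label{dyadic}
\sum_{j=1}^J\frac{\omega_M(2^j)}{2^j}\leq3\Lambda_M(n),\qquad\text{where } n=\#\{p\,|\,m_p\leq2^J\}\leq\omega_M(2^{J+2}).
\end{equation}
We call $\M$ \emph{non-quasianalytic} if $\Lambda_M$ is bounded for each of the sequences $M=(M^\lambda_{pe_l})_{p\in\N}$, $1\leq l\leq d$, with $\lambda$ admissible. Otherwise $\M$ is \emph{quasianalytic}.

There are two standard isotropic examples \cite[Lemmas 3.4 and 3.5]{DNV}. A log-convex weight sequence $M$ on $\N$ defines $\M_M=\{(\lambda^pM_p)_p\}$ and $\W_M=\W_{\M_M}$. The system $\M_M$ satisfies $\cL$, and it satisfies $[\M.2]'$ if and only if $M$ satisfies $(M.2)'$, that is, $M_{p+1}\leq C^{p+1}M_p$. The system $\W_M$ satisfies $\cM$, and it satisfies $\cN$ if and only if $M$ satisfies $(M.2)'$. A Braun-Meise-Taylor (BMT) weight function $\omega$ \cite{BMT} defines $\M_\omega=\{(e^{\phi^*(\lambda p)/\lambda})_p\}$, where $\phi^*$ is the Young conjugate of $x\mapsto\omega(e^x)$; see \cite{R-S}. This system satisfies $\cL$ and $[\M.2]'$. By biconjugation,
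\begin{equation}\label{bmt}
\omega_{M^\lambda}(t)\leq\omega(t)/\lambda\leq\omega_{M^\lambda}(t)+\log t,\qquad t\geq1.
\end{equation}
Consequently $\M_\omega$ is non-quasianalytic if and only if $\int_1^\infty\omega(t)t^{-2}dt<\infty$.

\subsection{Gelfand-Shilov spaces}
The space $\GS$ is the projective limit as $\lambda\to0$ (the inductive limit as $\lambda\to\infty$) of the Banach spaces defined by the norms $\|\cdot\|_\lambda$ of the introduction. We write $\mathcal{S}^{[M]}_{[\W]}$ if $\M=\M_M$, and $\mathcal{S}^{[M]}_{[A]}$ if moreover $\W=\W_A$. Under $\cwM$ the space is translation invariant. We use the following results from \cite{DNV}.
\begin{itemize}
\item Every bounded subset of $\mathcal{S}^{\{\M\}}_{\{\W\}}$ is bounded for some $\|\cdot\|_\lambda$ \cite[Lemma 4.1]{DNV}.
\item Under $\cL$, $[\M.2]'$, $\cwM$ and $\cN$, the space $\GS$ is nuclear \cite[Theorem 5.1]{DNV}, and $\lambda^1[A_{\W\otimes\W_\M}]=\lambda^\infty[A_{\W\otimes\W_\M}]$ as locally convex spaces (by \cite[Proposition 2.1 and Lemma 3.2]{DNV} and \eqref{absorb}).
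\item If $\mathcal{S}^{[M]}_{[A]}$ is non-trivial and nuclear, then $M$ and $A$ satisfy $(M.2)'$ \cite[Theorem 1.1]{DNV}.
\end{itemize}

\section{Propagation of smallness and cut-off functions}\label{sect-qa}
In this section $M$ is a log-convex weight sequence on $\N$. Suppose that $G$ is a smooth function on an interval and that, for some $A,b>0$,
\begin{equation}\label{class}
|G^{(p)}(t)|\leq Ab^pM_p\qquad\text{for all $p$ and $t$.}
\end{equation}
Following Bang \cite{Bang}, we put
$$
\beta(t)=\sup_{p\in\N}\frac{|G^{(p)}(t)|}{A(eb)^pM_p}.
$$

\begin{lemma}[Bang]\label{bang}
Let $q,q_0\in\N$. If $\beta(s)\leq e^{-q}$ and $\beta(t)>e^{-q_0}$, then
$$
\Lambda_M(q)-\Lambda_M(q_0)\leq eb|t-s|.
$$
\end{lemma}
\begin{proof}
We may assume that $q>q_0$. For $p<q$, Taylor's formula with a remainder involving $G^{(q)}$ gives
$$
|G^{(p)}(s+\tau)|\leq e^{-q}A\sum_{i=0}^{q-p}(eb)^{p+i}M_{p+i}\frac{|\tau|^i}{i!}\leq e^{-q}A(eb)^pM_p\,e^{ebm_q|\tau|}.
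$$
The terms with $p\geq q$ in the definition of $\beta$ never exceed $e^{-q}$. Thus $\beta(s+\tau)\leq e^{-(q-1)}$ for $eb|\tau|\leq1/m_q$. If the assertion were false, $q-q_0$ such steps would give $\beta(t)\leq e^{-q_0}$.
\end{proof}

To pass from the smallness of $G$ to that of $\beta$ we use a version of P\'olya peaks. We call $n\geq1$ a \emph{peak} of $M$ if $m_n/n^2\leq m_p/p^2$ for $1\leq p\leq n$. If $\Lambda_M$ is unbounded, then $\inf_pm_p/p^2=0$, so $M$ has infinitely many peaks.

\begin{lemma}\label{peak}
Let $n$ be a peak of $M$ and let $\varrho=n/(1000\,bm_n)$. If $G$ satisfies \eqref{class} and $|G|\leq Ae^{-n}$ on $[s-\varrho,s+\varrho]$, then $\beta(s)\leq e^{-n/100}$.
\end{lemma}
\begin{proof}
Let $P$ be the Taylor polynomial of $G$ at $s$ of degree less than $n$. On the given interval $|G-P|\leq A(ebm_n\varrho/n)^n\leq Ae^{-n}$, so that $|P|\leq2Ae^{-n}$ there. Bernstein's estimate for the growth of a polynomial off an interval yields, for complex $\zeta$,
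$$
|P(s+\varrho\zeta)|\leq2Ae^{-n}\bigl(|\zeta|+\sqrt{1+|\zeta|^2}\bigr)^n\leq2Ae^{-n}e^{n|\zeta|}.
$$
Cauchy's inequality on $|\zeta|=p/n$ gives $|G^{(p)}(s)|\leq2Ae^{-n}(en/\varrho)^p$ for $p<n$. As $n$ is a peak, $m_n^p/M_p\leq(n^p/p!)^2\leq(en/p)^{2p}$. Hence, for $p\leq n/100$,
$$
\frac{|G^{(p)}(s)|}{A(eb)^pM_p}\leq2e^{-n}\Bigl(\frac{86n}{p}\Bigr)^{2p}\leq2e^{-n}8600^{n/50}\leq e^{-n/100}.
$$
For $p>n/100$ the left-hand side is at most $e^{-p}$.
\end{proof}

For a smooth function $\varphi$ on $\R^d$ and $\varepsilon>0$ we set
$$
|\varphi|_{M,\varepsilon,x}=\sup_{\alpha\in\N^d}\frac{|\varphi^{(\alpha)}(x)|}{\varepsilon^{|\alpha|}M_{|\alpha|}}.
$$
By \eqref{algebra} and Leibniz' rule,
\begin{equation}\label{leibniz}
|\varphi\psi|_{M,\varepsilon+\delta,x}\leq|\varphi|_{M,\varepsilon,x}|\psi|_{M,\delta,x},\qquad|\varphi\otimes\psi|_{M,\varepsilon,(x,y)}\leq|\varphi|_{M,\varepsilon,x}|\psi|_{M,\varepsilon,y}.
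\end{equation}
If $\varphi$ is bounded and $\widehat\varphi$ has compact support, Bernstein's inequality shows that $\sup_x|\varphi|_{M,\varepsilon,x}<\infty$ for all $M$ and $\varepsilon$. The next lemma is a band-limited form of the cut-off functions of Ehrenpreis and H\"ormander \cite[Chapter 1]{Hormander}. It says that Lemma \ref{bang} is sharp up to an absolute constant.

\begin{lemma}\label{cutoff}
There is an absolute constant $c_0$ with the following property. For $n\geq1$, $\varepsilon>0$ and $r\geq c_0\Lambda_M(n)/\varepsilon$ there is a bounded function $\chi$ on $\R$, with $\widehat\chi$ compactly supported, such that $|\chi|_{M,\varepsilon,x}\leq1+e^{-n}$ for all $x$ and
$$
|1-\chi|_{M,\varepsilon,x}\leq e^{-n}\quad(|x|\leq r),\qquad|\chi|_{M,\varepsilon,x}\leq e^{-n}\quad(|x|\geq2r).
$$
\end{lemma}
\begin{proof}
Fix a Schwartz function $\rho$ such that $\widehat\rho=1$ on $[-1,1]$ and $\widehat\rho=0$ off $[-2,2]$. Put $K=\max\{\pi,1+\|\rho\|_{L^1}\}$, $\delta=\varepsilon/(eK^2)$ and $c_0=3eK^2$. Let $u$ be the convolution of $1_{[-3r/2,3r/2]}$ with the uniform probability densities on $[-1/(\delta m_p),1/(\delta m_p)]$, $1\leq p\leq n$. Then $u=1$ near $[-r,r]$, $u=0$ near $\{|x|\geq2r\}$, and $\|u^{(p)}\|_\infty\leq\delta^pM_p$ for $p\leq n$.

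Let $B=\varepsilon m_n/2$ and $\chi=u\ast B\rho(B\,\cdot)$. The spectrum of $u-\chi$ avoids $(-B,B)$. Bohr's inequality $\|f\|_\infty\leq\frac{\pi}{2B}\|f'\|_\infty$ for such functions gives, for $p\leq n$,
$$
\|(u-\chi)^{(p)}\|_\infty\leq\Bigl(\frac{K}{\varepsilon m_n}\Bigr)^{n-p}K\delta^nM_n\leq e^{-n}\varepsilon^pM_p.
$$
For $p>n$, Bernstein's inequality gives $\|\chi^{(p)}\|_\infty\leq(\varepsilon m_n)^{p-n}K\delta^nM_n\leq e^{-n}\varepsilon^pM_p$. The three estimates follow.
\end{proof}

\section{Sequence space representations}\label{sect-pos}
The goal of this section is the following result.

\begin{theorem}\label{pos}
Let $\M$ be an isotropically decomposable weight sequence system satisfying $\cL$ and $[\M.2]'$, and let $\W$ be a weight function system satisfying $\cwM$ and $\cN$. Assume one of the following:
\begin{itemize}
\item[$(a)$] $\W$ satisfies $\cM$ and $\GS\neq\{0\}$;
\item[$(b)$] $\M$ is non-quasianalytic.
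\end{itemize}
Then $\GS\cong\lambda^1[A_{\W\otimes\W_\M}]$. Moreover, $\GS$ has an absolute basis whose coefficient functionals are finite linear combinations of point evaluations.
\end{theorem}

The basis will be a tensor product of systems in one variable. Until the proof of Theorem \ref{pos} we assume its hypotheses, fix a coordinate $l$, and write $M^\lambda_p$ and $\Omega^\lambda(\xi)$ for $M^\lambda_{pe_l}$ and $\Omega^\lambda(\xi e_l)$. For $x\in\R$ we put
$$
u^\lambda(x)=(1+|x|)\max\{w^\lambda(xe_l),w^\lambda(-xe_l)\}\ \text{ in case $(a)$},\qquad u^\lambda(x)=1+|x|\ \text{ in case $(b)$}.
$$
In both cases, for suitable pairs,
\begin{equation}\label{moderate}
u^\lambda(x+y)\leq Cu^\mu(x)u^\mu(y).
\end{equation}
For $j\in\N$ let $\Gamma_j=2^{-j}\Z$ and $Q_j=\pi2^j$. Let $\Delta_0=\Z$ and $\Delta_j=\Gamma_j\setminus\Gamma_{j-1}$ for $j\geq1$.

\begin{proposition}\label{wavelets}
There are smooth functions $g$ and $\phi_j$, and finitely supported even measures $\tau_j$, $j\in\N$, such that the measures $\gamma_j=g\tau_j$ and these objects have the following properties for admissible $\lambda$.
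\begin{itemize}
\item[$(i)$] $\gamma_0=\delta_0$, and $\gamma_j-\delta_0$ is carried by $\Delta_j$ for $j\geq1$.
\item[$(ii)$] $(\gamma_i\ast\phi_j)(y-z)=\delta_{ij}\delta_{yz}$ for $y\in\Delta_i$ and $z\in\Delta_j$.
\item[$(iii)$] $|\widehat\tau_j|\leq2$, and $|\widehat\tau_j(\xi)|\leq C/\Omega^\lambda(2^j)$ for $|\xi|\leq2^j$.
\item[$(iv)$] $(1+|x|)^2u^\lambda(x)|g^{(p)}(x)|\leq CM^\lambda_p$.
\item[$(v)$] $u^\lambda(x)|\phi_j^{(p)}(x)|\leq C2^{6j}(2^{(j+5)p}+M^\lambda_p)$.
\end{itemize}
In case $(b)$, $g$ and all $\phi_j$ are supported in one compact interval.
\end{proposition}

We first choose the window $g$, together with numbers $t_j$ such that the filter of level $j$ will have accuracy $e^{-t_j}$. The point of \eqref{spread} below is that the supports of the filters do not add up to more than the weights can tolerate. This is where non-triviality is used quantitatively.

\begin{lemma}\label{window}
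There are an even function $g(x)=\int e^{ix\theta}d\nu(\theta)$, with $\nu$ an absolutely continuous probability measure, and numbers $0\leq t_1\leq t_2\leq\cdots$ such that, for admissible $\lambda$, Proposition \ref{wavelets}$(iv)$ holds and
\begin{gather}
(1+|x|)^2u^\lambda(x)^3|g(x)|\leq C,\label{cube}\\
\Omega^\lambda(2^j)^{100}\leq Ce^{t_j},\qquad\nu\{|\theta|\geq Q_j/16\}\leq Ce^{-t_j}.\label{tails}
\end{gather}
Put $\rho_J=28\sum_{j=1}^J(t_j+1)2^{-j}$. In case $(a)$ we moreover have
\begin{equation}\label{spread}
\max_{|x|\leq\rho_J}u^\lambda(x)\leq Ce^{t_{J+2}/50}.
\end{equation}
In case $(b)$, the sequence $(\rho_J)$ is bounded and $g$ has compact support.
\end{lemma}
\begin{proof}
We shall take $t_j=100\,\omega_{M^{\lambda_j}}(2^j)$. In the Roumieu case $\lambda_j$ is a large constant, and in the Beurling case $\lambda_j$ decreases slowly to $0$. The first inequality in \eqref{tails} is then automatic, and it implies that $t_j/j\to\infty$.

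\emph{Case $(b)$.} By \eqref{dyadic} we can choose $(\lambda_j)$ such that $\sum t_j2^{-j}<\infty$. Put $n_j=\lfloor t_j\rfloor+1$ and let $\nu$ have density proportional to $\prod_{j\geq1}\sinc(16e\theta/Q_j)^{2n_j}$. Then $g$ vanishes for $|x|>\sup_J\rho_J$. The density is at most $Ce^{-2t_j}$ for $|\theta|\geq Q_j/16$. This gives \eqref{tails} and, by \eqref{absorb}, also $|g^{(p)}|\leq CM_p^\lambda$.

\emph{Case $(a)$.} Let $\mathcal G$ be the space of all $f\in C^\infty(\R)$ such that, for admissible $\lambda$,
$$
\sup_{p,x}\,(1+|x|)^nu^\lambda(x)|f^{(p)}(x)|/M_p^\lambda<\infty\qquad\text{for all }n\in\N.
$$
By $\cL$, \eqref{algebra} and \eqref{moderate}, $\mathcal G$ is closed under products and convolutions. Choose $\varphi\in\GS$ with $\varphi(0)\neq0$, and a Schwartz function $\rho$ with $\rho(0)=1$ and $\widehat\rho$ compactly supported. Then $g_0(x)=\varphi(xe_l)\varphi(-xe_l)\rho(x)$ is a non-zero element of $\mathcal G$. The function $g_1=|g_0\ast\overline{g_0(-\,\cdot)}|^6$ belongs to $\mathcal G$, is even and positive definite, and satisfies $|g_1(x)|\leq C_n(1+|x|)^{-n}u^\lambda(x)^{-3}$ for all $n$. Let $g$ be the $100$-fold convolution power of $g_1$, normalized by $g(0)=1$. Then $g\in\mathcal G$, and \eqref{cube} follows from \eqref{moderate}. Since $(1+|\theta|)^2\Omega^\lambda(\theta)\widehat g_1(\theta)$ is bounded for admissible $\lambda$, \eqref{absorb} gives
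\begin{equation}\label{first}
\nu\{|\theta|\geq Q_j/16\}\leq\Omega^\lambda(2^j)^{-100},\qquad j\geq j_0(\lambda).
\end{equation}

Now let $b=10^{-5}$. By $\cL$, for admissible $\lambda$ there is $A$ such that $u^\lambda|g^{(p)}|\leq Ab^pM^\lambda_p$. Fix such a $\lambda$, write $M=M^\lambda$, and choose $q_0$ with $e^{q_0}>A$. Put
$$
\rho^\lambda_J=28\sum_{j=1}^J\bigl(100\,\omega_M(2^j)+1\bigr)2^{-j}.
$$
With $n$ as in \eqref{dyadic} we have $\rho^\lambda_J\leq8400\Lambda_M(n)+28$. Suppose that $u^\lambda(s)\geq e^n$ for some $|s|\leq\rho_J^\lambda$. The Bang function of $g$ then satisfies $\beta(s)\leq e^{-n}$ and $\beta(0)>e^{-q_0}$. Lemma \ref{bang} yields
$$
\Lambda_M(n)\leq\Lambda_M(q_0)+eb\rho^\lambda_J\leq\Lambda_M(q_0)+\tfrac12\Lambda_M(n)+1,
$$
so $\rho^\lambda_J$ is bounded by a constant that depends only on $\lambda$. In any event the maximum of $u^\lambda$ on $[-\rho^\lambda_J,\rho^\lambda_J]$ is at most $\max\{e^n,C\}$. After increasing $j_0(\lambda)$ we therefore have
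\begin{equation}\label{second}
\max_{|x|\leq\rho^\lambda_J}\log u^\lambda(x)\leq2\,\omega_{M^\lambda}(2^{J+2}),\qquad J\geq j_0(\lambda).
\end{equation}
Choose $(\lambda_j)$ such that $j\geq j_0(\lambda_j)$ for all large $j$. Then \eqref{first} gives the second part of \eqref{tails}. Since $(\lambda_j)$ is non-increasing, $\rho_J\leq\rho_J^{\lambda_J}$ and $2\,\omega_{M^{\lambda_J}}(2^{J+2})\leq t_{J+2}/50$. Finally, $u^\lambda\leq u^{\lambda_J}$ for admissible $\lambda$ and large $J$. Thus \eqref{spread} follows from \eqref{second}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{wavelets}]
Let $g$, $\nu$ and $t_j$ be as in Lemma \ref{window}.

\emph{Step 1: The filters.} For $j\geq1$ put $n_j=\lfloor t_j\rfloor+1$. Let $\nu_j$ be the probability measure with density proportional to $\sinc(16e\theta/Q_j)^{2n_j}$, and let $k_j(x)=\int e^{ix\theta}d\nu_j(\theta)$. Then $k_j$ vanishes for $|x|\geq28(t_j+1)2^{-j}$. Since $\int\sinc^{2n}\geq c/\sqrt n$ and $\int_{|s|\geq e}s^{-2n}ds\leq2e^{1-2n}$, we have $\nu_j\{|\theta|\geq Q_j/16\}\leq Ce^{-t_j}$. Define
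$$
a_j'=\frac12\sum_{z\in\Gamma_j}\sinc(Q_{j-1}z)k_j(z)\delta_z,\qquad a_j=ga_j',\qquad\tau_j=2(\delta_0-a'_j),
$$
and $\tau_0=\delta_0$. The restriction of $2a_j$ to $\Gamma_{j-1}$ is $\delta_0$, and $\gamma_j=2(\delta_0-a_j)$. This gives $(i)$.

Let $\Pi_j$ be the $2Q_j$-periodic extension of the indicator function of $[-Q_j/2,Q_j/2]$. Then $\widehat a_j'=\Pi_j\ast\nu_j$ and $\widehat a_j=\Pi_j\ast\nu_j\ast\nu$. Hence $0\leq\widehat a_j\leq1$ and
\begin{equation}\label{bands}
1-\widehat a_j(\xi)\leq Ce^{-t_j}\ \ \bigl(|\xi|\leq\tfrac38Q_j\bigr),\qquad\widehat a_j(\xi)\leq Ce^{-t_j}\ \ \bigl(\tfrac58Q_j\leq|\xi|\leq\tfrac{11}8Q_j\bigr).
\end{equation}
The same holds for $a'_j$. Together with \eqref{tails} this gives $(iii)$.

\emph{Step 2: The functions $\phi_j$.} We define $\phi_j$ by
$$
\widehat\phi_j=2^{-j}\prod_{i>j}\widehat a_i,\qquad\text{so that}\qquad\phi_j=2a_{j+1}\ast\phi_{j+1}.
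$$
The bands $\frac58Q_i\leq|\xi|\leq\frac{11}8Q_i$ with $i>j$ cover $\{|\xi|\geq2Q_j\}$. By \eqref{bands}, \eqref{tails} and \eqref{absorb}, for admissible $\lambda$,
\begin{equation}\label{freq}
0\leq\widehat\phi_j\leq1,\qquad\widehat\phi_j(\xi)\leq C\,\Omega^\lambda(\xi)^{-100}\quad(|\xi|\geq2Q_j).
\end{equation}
For $J>j$ we introduce the approximation
$$
\phi_{j,J}=(2a_{j+1})\ast\cdots\ast(2a_J)\ast\bigl(g\sinc(Q_J\,\cdot)\bigr).
$$
Its Fourier transform is $2^{-j}\widehat a_{j+1}\cdots\widehat a_J\,b_J$, where $b_J=1_{[-Q_J,Q_J]}\ast\nu$. We compare it with $\widehat\phi_j$ on three regions. For $|\xi|\leq\frac58Q_J$, both $b_J$ and $\prod_{i>J}\widehat a_i$ differ from $1$ by at most $C\sum_{i\geq J}e^{-t_i}$. For $\frac58Q_J\leq|\xi|\leq\frac{11}8Q_J$, the common factor $\widehat a_J$ is at most $Ce^{-t_J}$. On the remaining region, $b_J$ has integral at most $CQ_Je^{-t_J}$, and $\widehat\phi_j\leq Ce^{-t_i}$ on the $i$-th band. Therefore
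\begin{equation}\label{approx}
\|\phi_j-\phi_{j,J}\|_\infty\leq C\sum_{i\geq J}Q_ie^{-t_i}\leq Ce^{-t_J/2}.
\end{equation}

On $\Gamma_J$, the values of $\phi_{j,J}$ are the masses of $(2a_{j+1})\ast\cdots\ast(2a_J)$. Convolution with $2a_i$ does not change the masses on $\Gamma_{i-1}$ of a measure carried by $\Gamma_{i-1}$. Letting $J\to\infty$, we conclude that $\phi_j(z)=2a_{j+1}(\{z\})$ for $z\in\Gamma_{j+1}$. In particular, $\phi_j(z)=\delta_{z0}$ for $z\in\Gamma_j$.

We can now prove $(ii)$. Let $z\in\Delta_j$ and $f=\phi_j(\cdot-z)$. If $j\geq1$, then $f$ vanishes on $\Gamma_{j-1}$, and $(ii)$ for $i\leq j$ follows from $(i)$. The case $i=j=0$ is clear. If $i>j$, the refinement equation shows that $f$ is a finite linear combination of the functions $\phi_{i-1}(\cdot-s)$, $s\in\Gamma_{i-1}$. The coefficients must be $f(s)$. Hence, for $y\in\Delta_i$,
$$
(\gamma_i\ast f)(y)=f(y)-\sum_{s\in\Gamma_{i-1}}f(s)\phi_{i-1}(y-s)=0.
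$$

In case $(b)$, all $\phi_{j,J}$, and hence all $\phi_j$, are supported in one compact interval. Then $(v)$ follows from \eqref{freq} by Fourier inversion. It remains to prove $(v)$ in case $(a)$.

\emph{Step 3: Decay of $\phi_j$.} We claim that, for admissible $\lambda$,
\begin{equation}\label{decay}
|\phi_j(x)|\leq C2^{5j}u^\lambda(x)^{-2}.
\end{equation}
By \eqref{moderate} we may assume that $u^\lambda(x_1+\dots+x_5)\leq C\prod_iu^\mu(x_i)$ for some $\mu$ that satisfies \eqref{cube} and \eqref{spread}. Given $x$, let $J$ be the least integer greater than $j$ with $e^{t_J}\geq u^\lambda(x)^4$. By \eqref{approx} it suffices to estimate $\phi_{j,J}(x)$.

Let $\sigma$ be the convolution of the $a_i$ with $j<i\leq J-3$, and put $\rho=\rho_{J-3}$. If there are no such $i$, take $\sigma=\delta_0$ and $\rho=0$. The measure $\sigma$ is carried by $\Gamma_J\cap[-\rho,\rho]$, and its masses have modulus at most $1$ because $|\widehat\sigma|\leq1$. So its total variation is at most $C2^J(1+\rho)$. By \eqref{cube}, each of the at most three remaining filters satisfies $\int(u^\mu)^3d|a_i|\leq C2^J$, and $(u^\mu)^3g$ is bounded. As $1+\rho\leq u^\mu(\rho)$, we obtain
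$$
u^\lambda(x)^3|\phi_{j,J}(x)|\leq C2^{5J}\max_{|s|\leq\rho}u^\mu(s)^4.
$$
If $J=j+1$, the right-hand side is at most $C2^{5j}$. Otherwise $e^{t_{J-1}}<u^\lambda(x)^4$. By \eqref{spread} and $t_J/J\to\infty$, the right-hand side is then at most $Ce^{t_{J-1}/4}\leq Cu^\lambda(x)$. This proves \eqref{decay}.

\emph{Step 4: The derivatives of $\phi_j$.} Put $V(y,\xi)=\int\phi_j(x)g(x-y)e^{-ix\xi}dx$. By \eqref{decay}, \eqref{cube} and \eqref{moderate}, we have $|V(y,\xi)|\leq C2^{5j}u^\mu(y)^{-2}$ for admissible $\mu$. Also $|V(y,\xi)|\leq(\widehat\phi_j\ast\nu)(\xi)$. For $|\xi|\geq4Q_j$ we split this convolution at $|\theta|=|\xi|/2$ and use \eqref{freq}, \eqref{tails} and \eqref{absorb} to find $|V(y,\xi)|\leq C\Omega^\mu(\xi)^{-4}$. The geometric mean of the two bounds is
$$
|V(y,\xi)|\leq C2^{5j}u^\mu(y)^{-1}\Omega^\mu(\xi)^{-2},\qquad|\xi|\geq4Q_j.
$$
We now differentiate the inversion formula
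$$
\phi_j(x)=\frac1{2\pi\|g\|^2_{L^2}}\iint V(y,\xi)\,g(x-y)e^{ix\xi}\,dy\,d\xi.
$$
By log-convexity, $|\xi|^{p-q}M^\mu_q\leq|\xi|^p+M^\mu_p$ for $q\leq p$. Hence $(iv)$ gives
$$
\bigl|\partial_x^p\bigl(g(x-y)e^{ix\xi}\bigr)\bigr|\leq\frac{C2^p(|\xi|^p+M^\mu_p)}{(1+|x-y|)^2u^\mu(x-y)}.
$$
For $|\xi|\geq4Q_j$ we use $|\xi|^p\leq M_p^\mu\Omega^\mu(\xi)$ and $1/\Omega^\mu\in L^1$. With \eqref{moderate} we arrive at
$$
u^\lambda(x)|\phi_j^{(p)}(x)|\leq C2^{6j}2^p\bigl((4Q_j)^p+M_p^\mu\bigr)
$$
for suitable pairs with $\mu$ admissible. Since $8Q_j\leq2^{j+5}$, condition $\cL$ yields $(v)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{pos}]
We apply Proposition \ref{wavelets} in each coordinate. For $j\in\N^d$, the symbols $g$, $u^\lambda$, $\phi_j$, $\tau_j$ and $\gamma_j$ now denote the tensor products of the one-dimensional objects. We also write $\Delta_j=\prod_l\Delta_{j_l}$ and $2^j=(2^{j_1},\dots,2^{j_d})$. For suitable pairs,
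\begin{equation}\label{shift}
w^\lambda(x+y)\leq Cw^\mu(y)u^\mu(x).
\end{equation}
In case $(a)$ this holds for all $x$ and $y$, by $\cM$. In case $(b)$ it holds, by $\cwM$, for all $y$ and for $x$ in a fixed cube containing the supports of $g$ and of all $\phi_j$, which is all we need. In the Roumieu case it suffices to consider large $\mu$ in what follows.

Let $K^q$ be the K\"othe space of order $q$, of Beurling or Roumieu type, on the index set $\{(j,y)\,|\,j\in\N^d,\ y\in\Delta_j\}$ with weights $w^\lambda(y)\Omega^\lambda(2^j)$. List the dyadic rationals of $[0,1)$ level by level and match them with $0,1,-1,2,-2,\dots$. A point of level $i\geq1$ then corresponds to an integer $k$ with $2^{i-2}\leq|k|\leq2^i$. Splitting $y$ into its integer and fractional parts, we obtain a bijection of the index set onto $\Z^d\times\Z^d$. By $\cwM$, \eqref{absorb} and \eqref{split}, it identifies $K^q$ with $\lambda^q[A_{\W\otimes\W_\M}]$. In particular, $K^1=K^\infty$. We show that
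$$
T(c)=\sum_{j,y}c_{j,y}\phi_j(\cdot-y),\qquad S(\varphi)=\bigl((\gamma_j\ast\varphi)(y)\bigr)_{j,y}
$$
define continuous mappings $T:K^1\to\GS$ and $S:\GS\to K^\infty$.

By \eqref{algebra},
$$
\prod_{l=1}^d\bigl(2^{(j_l+5)\alpha_l}+M^\mu_{\alpha_le_l}\bigr)\leq2^dM^\mu_\alpha\,\Omega^\mu(32\cdot2^j).
$$
Hence Proposition \ref{wavelets}$(v)$, \eqref{shift} and \eqref{absorb} give $\|\phi_j(\cdot-y)\|_\lambda\leq Cw^\mu(y)\Omega^\mu(2^j)$ for suitable pairs. So $T$ is continuous.

Next, fix $\varphi$ and $y$, and let $F(x)=\varphi(y-x)g(x)$. Proposition \ref{wavelets}$(iv)$, \eqref{algebra} and \eqref{shift} give $w^\lambda(y)\|F^{(\alpha)}\|_{L^1}\leq C2^{|\alpha|}M^\mu_\alpha\|\varphi\|_\mu$. By \eqref{absorb}, for suitable pairs,
$$
|\widehat F(\xi)|\leq\frac{C\|\varphi\|_\mu}{w^\lambda(y)\,\Omega^\lambda(\xi)(1+|\xi|)^{d+1}}.
$$
Proposition \ref{wavelets}$(iii)$, together with \eqref{split} for the point $2^j$ and $I=\{l\,|\,|\xi_l|\leq2^{j_l}\}$, shows that $|\widehat\tau_j(\xi)|\,\Omega^\lambda(2^j)\leq C\Omega^\lambda(\xi)$. Since $(\gamma_j\ast\varphi)(y)=(2\pi)^{-d}\int\widehat F\,\widehat\tau_j$, we obtain
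$$
|(\gamma_j\ast\varphi)(y)|\,w^\lambda(y)\Omega^\lambda(2^j)\leq C\|\varphi\|_\mu.
$$
So $S$ is continuous.

Proposition \ref{wavelets}$(ii)$ says that $S\circ T=\operatorname{id}$. By $(i)$, for $y\in\Delta_j$ the number $(\gamma_j\ast\varphi)(y)-\varphi(y)$ is a linear combination of values of $\varphi$ on the sets $\Delta_i$ with $i\leq j$, $i\neq j$. If $S(\varphi)=0$, induction on $|j|$ shows that $\varphi$ vanishes at all dyadic points. Thus $S$ is injective, and $S$ and $T$ are mutually inverse isomorphisms.
\end{proof}

Theorem \ref{intro-2} follows from case $(a)$, since nuclearity forces $M$ and $A$ to satisfy $(M.2)'$. In view of \eqref{bmt} and \cite[Lemma 3.5]{DNV}, we also obtain the following result. For BMT weight functions it removes the hypothesis on dual Gabor windows from the representation theorem of \cite{D-N}.

\begin{corollary}
Let $\omega$ be a BMT weight function. Let $\eta\geq0$ be continuous and non-decreasing on $[0,\infty)$, with $\eta(2t)=O(\eta(t))$ and $\log t=O(\eta(t))$ $(\log t=o(\eta(t)))$. Put $\W_\eta=\{e^{\eta(|\cdot|)/\lambda}\}$. If $\mathcal{S}^{[\M_\omega]}_{[\W_\eta]}\neq\{0\}$, then it is isomorphic to the K\"othe space on $\Z^d\times\Z^d$ with weights $e^{(\eta(|n|)+\omega(|k|))/\lambda}$.
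\end{corollary}

For example, take $M_p=p!^\sigma$ and $A_p=p!^\tau$ with $\sigma,\tau>0$. Counting lattice points shows that the classical space $\mathcal{S}^\sigma_\tau(\R^d)$ is isomorphic to the dual of the power series space of finite type with exponents $n^{1/(d(\sigma+\tau))}$ throughout the range $\sigma+\tau\geq1$. This includes the critical spaces $\mathcal{S}^\sigma_{1-\sigma}$ with $\sigma$ irrational.

\section{Gelfand-Shilov spaces without a basis}\label{sect-neg}
In this main section $\M$ is isotropic. We regard each $M^\lambda$ as a sequence on $\N$ and write $\Lambda_\lambda=\Lambda_{M^\lambda}$. We need the steps of $\M$ to be quasianalytic to the same degree:
\begin{itemize}
\item[$(\operatorname{C})$] $\Lambda_\lambda(n)=O(\Lambda_\mu(n))$ for all $\lambda,\mu>0$.
\end{itemize}
For $\M_M$ this is obvious. It also holds for $\M_\omega$. Indeed, $\log m_p^\lambda$ is then the mean value of the non-decreasing function $(\phi^*)'$ on $[\lambda(p-1),\lambda p]$. If $K\geq\lambda/\mu$ is an integer, we get $m^\mu_q\geq m^\lambda_p$ for $q>Kp$, whence $\Lambda_\mu\leq K\Lambda_\lambda+K/m_1^\mu$.

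By a \emph{locally convex vector lattice} we mean a real vector lattice whose topology is generated by seminorms $q$ such that $|a|\leq|b|$ implies $q(a)\leq q(b)$. Complex spaces are regarded as real ones here. All K\"othe spaces are examples.

\begin{theorem}\label{neg}
Let $\M$ be a quasianalytic isotropic weight sequence system satisfying $\cL$, $[\M.2]'$ and $(\operatorname{C})$. There is a system $\W$ of radially non-decreasing weight functions, satisfying $\cwM$ and $\cN$, such that the non-trivial nuclear space $\GS$ is not isomorphic to a complemented subspace of any locally convex vector lattice. In particular, $\GS$ has no Schauder basis.
\end{theorem}

The last assertion follows from the preceding one. The space $\GS$ is complete, barrelled and nuclear. By the Dynin-Mityagin theorem \cite[Theorem 10.2.1]{Pietsch}, a Schauder basis would be absolute and would identify it with a K\"othe space.

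We use only one consequence of a lattice structure: two functions have a common part that inherits the bounds of both.

\begin{lemma}\label{median}
Suppose that $E=\GS$ is isomorphic to a complemented subspace of a locally convex vector lattice. Then one can assign to all $\varphi,\psi\in E$ a function $f\in E$ in such a way that, for suitable pairs and with $C$ independent of $\varphi$ and $\psi$,
\begin{equation}\label{med}
\|f\|_\lambda\leq C\min\{\|\varphi\|_\mu,\|\psi\|_\mu\},\qquad\|f-\varphi\|_\lambda\leq C\|\psi-\varphi\|_\mu.
\end{equation}
\end{lemma}
\begin{proof}
Let $X$ be the lattice, and let $\iota:E\to X$ and $P:X\to E$ be continuous and linear with $P\iota=\operatorname{id}$. For suitable pairs,
$$
|v|\leq|\iota\varphi|\quad\Longrightarrow\quad\|Pv\|_\lambda\leq C\|\varphi\|_\mu.
$$
In the Beurling case this holds because $\|P\cdot\|_\lambda$ is dominated by a continuous lattice seminorm. In the Roumieu case, the solid hull of the image under $\iota$ of the unit ball of $\|\cdot\|_\mu$ is bounded in $X$. So $P$ maps it to a set that is bounded for some $\|\cdot\|_\lambda$.

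Put $a=\iota\varphi$ and $b=\iota\psi$, and let $v=(a\wedge b)\vee(a\wedge0)\vee(b\wedge0)$ be the median of $a$, $b$ and $0$. Then $|v|\leq|a|\wedge|b|$ and $|v-a|\leq|b-a|$. Take $f=Pv$.
\end{proof}

From now on $\M$ is as in Theorem \ref{neg}. By $(\operatorname{C})$, every $\Lambda_\lambda$ is unbounded. Put $\Lambda=\Lambda_1$ and
$$
N(r)=\max\{n\in\N\,|\,\Lambda(n)\leq r\},\qquad r\geq0.
$$
Since $\Lambda$ is subadditive, $N(r+s)\geq N(r)+N(s)$. In particular, $N$ grows at least linearly. We need one function of the class whose decay is measured by $N$. Much more precise results of this kind are known for single weight sequences \cite{Hirschman,Neyt}; as in \cite{Neyt}, we use an infinite product.

\begin{lemma}\label{hlemma}
There are $h\in C^\infty(\R^d)$ with $h(0)=1$ and $c>0$ such that for all $\lambda,\varepsilon>0$
$$
|h|_{M^\lambda,\varepsilon,x}\leq Ce^{-N(c\sqrt{|x|})},\qquad x\in\R^d.
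$$
\end{lemma}
\begin{proof}
By \eqref{leibniz} it suffices to treat $d=1$. By $(\operatorname{C})$, there are $\kappa_i\to0$ and $i_0$ such that $\Lambda_{\kappa_i}\leq2^{i/2}\Lambda$ and $N(2^i)\geq1$ for $i\geq i_0$. Let $\chi_i$ be given by Lemma \ref{cutoff} for the sequence $M^{\kappa_i}$ and for
$$
n=N(2^i),\qquad\varepsilon=\varepsilon_i=c_02^{-i/2},\qquad r=4^i.
$$
As $\sum e^{-N(2^i)}<\infty$, the product $h=\prod_{i\geq i_0}\chi_i$ converges pointwise and $h(0)\neq0$.

Given $\lambda$ and $\varepsilon$, choose $i_1\geq i_0$ such that $\kappa_i\leq\lambda$ for $i\geq i_1$ and $\sum_{i\geq i_1}\varepsilon_i\leq\varepsilon/2$. The product of the factors with $i<i_1$ is bounded and has compact spectrum. By \eqref{leibniz}, the partial products are bounded for $|\cdot|_{M^\lambda,\varepsilon,x}$, uniformly in $x$. Hence they converge in $C^\infty(\R)$. If $2\cdot4^i\leq|x|<8\cdot4^i$ with $i\geq i_1$, the $i$-th factor contributes $e^{-N(2^i)}\leq e^{-N(\sqrt{|x|}/3)}$. It remains to divide by $h(0)$.
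\end{proof}

\subsection{The weights}
Consider all pairs $(I,\kappa)$, where $I\subset(0,\infty)$ is a compact interval with rational endpoints and $\kappa>0$ is rational. Let $(I_j,\kappa_j)_{j\geq1}$ be a sequence in which each of these pairs occurs infinitely often. Choose peaks $n_j$ of $M^{\kappa_j}$ so large that the numbers $L_j=\Lambda(n_j)$ satisfy $L_1\geq2$ and $L_{j+1}\geq2L_j$. Let $s_j(\lambda)$ be $-1$, $0$ or $1$ according as $\lambda$ lies to the left of $I_j$, in $I_j$, or to the right of $I_j$. With $\theta(t)=\min\{1,\max\{0,t\}\}$, we define
\begin{equation}\label{weights}
w^\lambda(x)=\exp\Bigl(\frac{\log^2(e+|x|)}{\lambda}+\sum_{j\geq1}n_j\,\theta\bigl(|x|-L_j^4-s_j(\lambda)L_j^3-\log\lambda\bigr)\Bigr).
\end{equation}
The $j$-th term of the sum is a step of height $n_j$. It stays close to $|x|=L_j^4$ while $\lambda\in I_j$, and it is displaced by $\pm L_j^3$ otherwise. We call it \emph{active} at $x$ if it does not vanish there.

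The sum is locally finite, and $w^\lambda(x)$ is non-decreasing in $|x|$ and non-increasing in $\lambda$. We have $w^\lambda(x+y)\leq Cw^{\lambda/e}(x)$ for $|y|\leq1$, and $w^\lambda/w^\mu\in L^1$ for $\mu<\lambda$. So $\W=\{w^\lambda\}$ satisfies $\cwM$ and $\cN$, and $\GS$ is nuclear.

Since $N$ is superadditive, $n_1+\dots+n_i\leq N(2L_i)\leq\frac12N(4L_i)$. Therefore, for all large $i$,
\begin{equation}\label{far}
n_1+\dots+n_i\leq\tfrac12N(c\sqrt{|z|})\qquad\text{whenever }|z|\geq L_i^3/2.
\end{equation}
Applying this to the last active step, we see that $w^\lambda(x)\leq Ce^{N(c\sqrt{|x|})}$. Hence $h\in\GS$.

\subsection{Three incompatible norms}
We shall place a translate $\varphi$ of $h$ just before a step and cut off its tail to obtain $\psi$. For the weakest of three norms the step lies far ahead, and $\psi$ is close to $\varphi$. For the middle norm the step is nearby, and $\psi$ is small beyond it. For the strongest norm the step has already been passed. The function $f$ of Lemma \ref{median} must then decay like $\psi$ while being as regular as $\varphi$, which quasianalyticity forbids.

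\begin{proof}[Proof of Theorem \ref{neg}]
Suppose that the conclusion of Lemma \ref{median} holds for the system \eqref{weights}. Fix $\delta>0$ with $e(3\sqrt d+1)c_0\delta\leq1/200$.

\emph{Step 1: Choice of parameters.} There are numbers
$$
\mu_1\leq\lambda_1<\mu_2\leq\lambda_2<\mu_3\leq\lambda_3
$$
such that \eqref{med} holds for each pair $(\lambda_i,\mu_i)$, and there are a rational $\kappa>0$ and $b,\varepsilon>0$ with $b=\delta\varepsilon$ such that $M=M^\kappa$ satisfies
\begin{equation}\label{gap}
M^{\lambda_1}_p\leq Cb^pM_p,\qquad(2\varepsilon)^pM_p\leq CM^{\mu_2}_p.
\end{equation}
In the Beurling case we choose $\lambda_3,\mu_3,\lambda_2,\mu_2$ in this order, take $\kappa\leq\mu_2$ and $\varepsilon=1/2$, find $\lambda_1$ by $(\operatorname{L})$, and then choose $\mu_1$. In the Roumieu case we choose $\mu_1$ and $\lambda_1$, take $\kappa\geq\lambda_1$ and $b=1$, find $\mu_2$ by $\{\operatorname{L}\}$, and then choose $\lambda_2,\mu_3,\lambda_3$.

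Let $I$ be a compact interval with rational endpoints such that $[\mu_2,\lambda_2]\subseteq I\subset(\lambda_1,\mu_3)$. We let $j\to\infty$ through the indices with $(I_j,\kappa_j)=(I,\kappa)$. Then $s_j$ takes the values $-1$, $0$ and $1$ on the first, second and third pair, respectively. Write
$$
n=n_j,\qquad L=L_j,\qquad\ell=\Lambda_M(n),\qquad r=c_0\ell/\varepsilon,\qquad D=e^{n_1+\dots+n_{j-1}}.
$$
By $(\operatorname{C})$, both $\ell$ and $r$ are comparable to $L$. Moreover $L=O(n)$. Below, $X\lesssim Y$ means that $X\leq e^{C\log^2L}Y$ with $C$ independent of $j$.

\emph{Step 2: The test functions.} Let $\chi$ be given by Lemma \ref{cutoff} for $M$, $n$, $\varepsilon$ and $r$, and put $\chi_d=\chi\otimes\dots\otimes\chi$. By \eqref{leibniz}, $|\chi_d|_{M,\varepsilon,z}\leq2^d$ for all $z$, and
\begin{equation}\label{chid}
|1-\chi_d|_{M,\varepsilon,z}\leq d2^de^{-n}\ \ (|z|\leq r),\qquad|\chi_d|_{M,\varepsilon,z}\leq2^de^{-n}\ \ (|z|\geq2\sqrt d\,r).
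\end{equation}
We define
$$
y=(L^4-3\sqrt d\,r)e_1,\qquad\varphi=h(\cdot-y),\qquad\psi=(h\chi_d)(\cdot-y).
$$
Both functions belong to $\GS$, because $\chi_d$ is bounded and has compact spectrum.

Let $\mu\in\{\mu_1,\mu_2,\mu_3\}$ and let $j$ be large. If a step $i>j$ of $w^\mu$ is active at $y+z$, then $|z|\geq L_i^3/2$, since $|y|\leq L_i^4/16$. The same holds for $i=j$ if $\mu=\mu_3$. In these situations \eqref{far} applies to the last active step. Furthermore,
$$
\mu^{-1}\log^2(e+|y+z|)\leq C\log^2L+\tfrac14N(c\sqrt{|z|}).
$$
Altogether,
\begin{equation}\label{upper}
w^\mu(y+z)\lesssim D\,\Theta_\mu(z)\,e^{\frac34N(c\sqrt{|z|})},
\end{equation}
where $\Theta_{\mu_1}=e^n$, $\Theta_{\mu_3}=1$, and $\Theta_{\mu_2}(z)$ equals $1$ for $|z|<2\sqrt d\,r$ and $e^n$ otherwise. For the last case, note that step $j$ of $w^{\mu_2}$ can be active at $y+z$ only if $|z|\geq3\sqrt d\,r+\log\mu_2$.

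We combine \eqref{upper} with Lemma \ref{hlemma}. For $\psi$ and $\psi-\varphi$ we also use \eqref{leibniz}, \eqref{chid} and the second inequality in \eqref{gap}. This gives
$$
\|\varphi\|_{\mu_1}\lesssim De^n,\qquad\|\psi\|_{\mu_2}\lesssim D,\qquad\|\psi-\varphi\|_{\mu_3}\lesssim D\bigl(e^{-n}+e^{-N(c\sqrt r)/4}\bigr).
$$
The last bracket is $O(e^{-c'\sqrt L})$ for some $c'>0$. Hence the function $f$ of Lemma \ref{median} satisfies
\begin{equation}\label{fbounds}
\|f\|_{\lambda_1}\lesssim De^n,\qquad\|f\|_{\lambda_2}\lesssim D,\qquad\|f-\varphi\|_{\lambda_3}=o(D).
\end{equation}

\emph{Step 3: The contradiction.} Consider $G(t)=f(te_1)$ on $H=[L^4-L^2,L^4+L^2]$. For large $j$ and $t\in H$, all steps $i<j$ have reached their full height at $te_1$, so $w^{\lambda_3}(te_1)\geq D$. Likewise $w^{\lambda_1}(te_1)\geq De^n$ on $H$, and $w^{\lambda_2}(te_1)\geq De^n$ for $t\geq L^4+r$. By \eqref{fbounds} and \eqref{gap}, there is $A=e^{C\log^2L}$ such that
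$$
|G^{(p)}|\leq Ab^pM_p\ \text{ on }H,\qquad|G|\leq Ae^{-n}\ \text{ on }[L^4+r,L^4+L^2].
$$
Also $|y|\in H$ and $|G(|y|)|\geq1/2$, because $\varphi(y)=1$.

Let $\varrho=n/(1000\,bm_n)$. Since $n/m_n\leq\ell$, we have $\varrho\leq\ell/(1000\,b)$. As $n$ is a peak of $M$, Lemma \ref{peak} applies at $s=L^4+r+\varrho$ and gives $\beta(s)\leq e^{-q}$ with $q=\lfloor n/100\rfloor$. On the other hand, $\beta(|y|)\geq1/(2A)>e^{-q_0}$ for some $q_0=O(\log^2L)$. By Lemma \ref{bang},
$$
\Lambda_M(q)-\Lambda_M(q_0)\leq eb\bigl((3\sqrt d+1)r+\varrho\bigr)\leq\Bigl(\frac1{200}+\frac e{1000}\Bigr)\ell.
$$
Concavity gives $\Lambda_M(q)\geq q\ell/n=(\frac1{100}-o(1))\ell$, while $\Lambda_M(q_0)=O(q_0)=o(\ell)$. Letting $j\to\infty$ we obtain $\frac1{100}\leq\frac1{200}+\frac e{1000}$, which is false.
\end{proof}

Theorems \ref{pos} and \ref{neg} combine to the announced dichotomy.

\begin{theorem}\label{dichotomy}
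Let $\M$ be an isotropic weight sequence system satisfying $\cL$, $[\M.2]'$ and $(\operatorname{C})$. The following statements are equivalent:
\begin{itemize}
\item[$(i)$] $\M$ is non-quasianalytic.
\item[$(ii)$] The representation \eqref{rep} holds for every $\W$ satisfying $\cwM$ and $\cN$.
\item[$(iii)$] $\GS$ has a Schauder basis for every $\W$ satisfying $\cwM$ and $\cN$.
\item[$(iv)$] $\GS$ is isomorphic to a complemented subspace of a locally convex vector lattice for every radially non-decreasing $\W$ satisfying $\cwM$ and $\cN$.
\end{itemize}
\end{theorem}
\begin{proof}
$(i)\Rightarrow(ii)$ This is case $(b)$ of Theorem \ref{pos}.

$(ii)\Rightarrow(iii)$ The unit vectors form a basis of the K\"othe space.

$(iii)\Rightarrow(iv)$ This follows from the Dynin-Mityagin theorem, as explained after Theorem \ref{neg}.

$(iv)\Rightarrow(i)$ This is Theorem \ref{neg}.
\end{proof}

Theorem \ref{intro-1} is the case $\M=\M_M$. For $\M=\M_\omega$, the four statements are equivalent to $\int_1^\infty\omega(t)t^{-2}dt<\infty$.

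\begin{remark}
Conditions $\cwM$ and $\cM$ lead to the same nuclearity and kernel theorems in \cite{DNV}. Theorems \ref{pos} and \ref{neg} show that, for quasianalytic classes, they lead to different answers to the basis problem. We do not give a criterion for the existence of a basis in an individual space with $\M$ quasianalytic and $\W$ failing $\cM$. Nor do we treat quasianalytic systems that fail $(\operatorname{C})$ in Theorem \ref{neg}.
\end{remark}

\end{document}
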